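\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}

\title{Vanishing homology for all velocities and finiteness of metric homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a single finite filtered simplicial complex computes the vanishing homology of a closed bounded definable set for all velocities at once, in any o-minimal structure. In polynomially bounded structures we prove the same for a large class of conditions on the size of the chains, which includes weighted volume conditions. It follows that the metric homology groups of Birbrair and Brasselet are finitely generated.
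\end{abstract}

\maketitle

\section{Introduction}

When a family of sets degenerates, some of its cycles shrink faster than others, and the rates at which they do so are metric invariants. Two homology theories record these rates by restricting the chains that may be used. The \emph{metric homology} of L.~Birbrair and J.-P.~Brasselet \cite{bb1,bb2} keeps the chains whose volume near each stratum decreases at a prescribed order. The \emph{vanishing homology} of G.~Valette \cite{v3} keeps the chains which are thin, that is, close to a set of smaller dimension. It is defined over a real closed field $R$, for instance a field of Puiseux series. The allowed thickness is given by a convex subgroup $v$ of $R$, called the velocity.

The main theorem of \cite{v3} states that, for a closed definable set $X$ and a given $v$, there are definable subsets $X_0\subset X_1\subset\cdots$ of $X$ with
\begin{equation}\label{eq intro}
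H_j^v(X)\simeq \im\big(H_j(X_j)\to H_j(X_{j+1})\big).
\end{equation}
As for intersection homology \cite{gm}, such a formula gives finite generation. The sets $X_j$ come from cell decompositions which depend on $v$, and the proof is specific to thinness. Valette suggested that metric homology should be finitely generated too. This problem is recorded as open in \cite{fhps}, where a third theory, moderately discontinuous homology, is shown to be finitely generated and to have finitely many jumping rates. We know of no solution since.

We strengthen (\ref{eq intro}) in two ways (Theorem \ref{thm main}).

First, in any o-minimal structure, if $X$ is closed and bounded then \emph{one} finite filtered simplicial complex serves for all velocities and all coefficient groups. The sets $X_j$ are obtained by selecting some of its simplices, and the complex varies definably with $X$. The groups therefore change only at finitely many critical velocities, and their numbers of generators are bounded in definable families independently of $v$. For locally closed sets, the same holds for all the velocities containing a given positive element.

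Second, in polynomially bounded structures the result remains true when thinness is replaced by a general notion of size, given by a gauge and a definable weight. Weighted volumes are a special case, up to logarithmic factors. We deduce that \emph{the metric homology groups of a compact semialgebraic or subanalytic set are finitely generated}, for every stratification and every rational volume-perversity (Theorem \ref{thm metric}). We do not know whether this second extension holds in structures which are not polynomially bounded.

A homotopy that pushes a chain into a fixed skeleton may increase its volume enormously, and we do not try to build one. We show instead that every small chain is homologous, through a small chain, to a small chain of \emph{bounded complexity}. Such chains have their supports in a definable family, and Hardt's theorem leaves only finitely many supports up to deformation. The complexity is reduced by induction on the dimension, slicing the chain by the distance to a suitable finite set.

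Several ingredients have earlier sources. Slicing a chain and filling the slices goes back to Federer and Fleming \cite{ff}. We use Valette's regular vector theorem and his way of lifting maps to the bands between Lipschitz graphs \cite{v1,v3}. Proposition \ref{prop local} is a definable and quantitative form of the triviality along strata familiar from Lipschitz stratifications \cite{mo,hy}.

\medskip
\noindent{\bf Content of the paper.} Section \ref{sec def} defines the sizes and the homology groups. Section \ref{sec metric} contains the metric estimates, and section \ref{sec main} the proof of the main theorem. Metric homology and invariants of germs are treated in section \ref{sec appl}. The last section gives some examples.

\medskip
\noindent{\bf Notations and conventions.} We fix an o-minimal expansion of a real closed field $R$ and an abelian group $G$ of coefficients. Sets, maps and triangulations are definable with parameters, compact means closed and bounded, and $\dim\emptyset=-1$. We use freely cell decomposition, definable choice, triangulation and Hardt's triviality theorem \cite{vdd}, as well as o-minimal homology \cite{ew}. We call the structure {\bf polynomially bounded} if it is elementarily equivalent to a polynomially bounded expansion of the real field. This covers the semialgebraic sets over any real closed field.

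We write $a\lesssim b$ if $a\le Nb$ for some $N\in\N$; for functions, $N$ is the same at all points. We write $a\sim b$ if $a\lesssim b\lesssim a$. Lipschitz constants are required to be integers. We set $U_r(A)=\{x:d(x,A)\le r\}$, and $x=(x',x_n)$ for $x\in R^n$.

A {\bf $j$-chain} of $X$ is a simplicial chain of a triangulated compact subset of $X$, taken up to subdivision. Its support is denoted by $|z|$. A $j$-chain carried by a set of dimension less than $j$ is zero. If $A$ and $E$ are compact, with $\dim A\le j$ and $\dim E<j$, then the $j$-chains of $A$ with boundary in $E$ are simplicial for every triangulation of $(A,A\cap E)$.

In sections \ref{sec metric} and \ref{sec main} we assume that $R$ is $\kappa$-saturated, with $\kappa$ infinite and larger than the cardinality of the language. We return to an arbitrary $R$ in the proof of Theorem \ref{thm main}. Saturation is used as follows: if each member of a definable family satisfies one of a list of first order conditions, then finitely many of these conditions suffice. So integer constants found for each member can be taken uniform, and auxiliary objects with first order properties can be chosen definably. An object has {\bf bounded complexity} in terms of some data if it can be taken in a fixed definable family whenever the data range over a definable family.

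\section{Definition of the homology groups}\label{sec def}

\subsection{Widths and gauges.}
For $j\ge1$, the {\bf width} $\wid_j(A)$ of $A\subset R^n$ is the supremum of the radii of the balls contained in the orthogonal projections of $A$ onto $j$-dimensional subspaces. We put $\wid_0(A)=\infty$ if $A\neq\emptyset$, and the supremum of the empty set is $0$. A {\bf velocity} is a nonzero convex subgroup $v$ of $(R,+)$. A set of dimension at most $j$ is $(j;v)$-thin in the sense of \cite{v3} exactly when $\wid_j(A)\in v$.

Other sizes take into account all the sides of the boxes contained in $A$.

\begin{df}
Let $b\in R_{>0}^j$. For $j=0$, a set {\bf contains a $b$-box} if it is nonempty. For $j\ge1$, $A$ contains a $b$-box if there are $r\ge b_1$, $p\in R^n$ and an index $i$ such that, for every $t\in[p_i,p_i+r]$, the set
$$\{x\in A: x_i=t,\ \|x-p\|_\infty\le 2r\}$$
contains a $(b_2,\dots,b_j)$-box.
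\end{df}

This is a first order condition, and it is preserved when the $b_k$ decrease.

\begin{df}
A {\bf $j$-gauge} is a symmetric definable function $\psi:R_{>0}^j\to R_{>0}$ which is nondecreasing in each variable and satisfies $\psi(2b)\lesssim\psi(b)$. A $0$-gauge is a positive constant. A {\bf weight} is a definable function $\rho:R^n\to(0,\infty]$. The associated {\bf size} is
$$s_{\rho,\psi}(A)=\sup\{a\,\psi(b): a>0,\ A\cap\{\rho\ge a\}\mbox{ contains a $b$-box}\}\in[0,\infty].$$
We write $s_\psi$ when $\rho$ is understood.
\end{df}

Widths and sizes increase with $A$, and they are definable functions on any definable family of sets. A $j$-gauge $\psi$ gives rise to a $(j+1)$-gauge $\psi^+$ and, for $j\geq1$ and $t>0$, to a $(j-1)$-gauge $\psi_t$:
$$\psi^+(b_0,\dots,b_j)=\psi(b_1,\dots,b_j)\ \mbox{ if } b_0=\max_k b_k,\qquad \psi_t(b)=\psi(t,b).$$

\subsection{The homology groups.}
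A {\bf size system} is a sequence $s=(s_j)_{j\ge0}$ of one of the following two kinds.
\begin{enumerate}
\item[(I)] The o-minimal structure is arbitrary and $s_j=\wid_j$.
\item[(II)] The structure is polynomially bounded and $s_j=s_{\rho^j,\psi^j}$, where the weights $\rho^j$ and the $j$-gauges $\psi^j$ satisfy $\rho^{j+1}\lesssim\rho^j$ and $\psi^{j+1}\lesssim(\psi^j)^+$.
\end{enumerate}
The main example of (II) is given by the {\bf volume gauges}
$$\psi^j(b)=\prod_{k=1}^j\min(b_k,1)$$
together with any weight independent of $j$.

A $j$-chain $z$ is {\bf $v$-admissible} if $s_j(|z|)\in v$ and $s_{j-1}(|\partial z|)\in v$. By Proposition \ref{prop size} (a) below, the admissible chains of $X$ form a complex. We denote its homology by $H_j^v(X;s)$.

This group is the direct limit of the images of the maps $H_j(A)\to H_j(B)$, where $A\subset B\subset X$ are compact, $\dim A\le j$, $\dim B\le j+1$, and $s_j(A),s_{j+1}(B)\in v$. Definable singular chains therefore give the same groups. In case (I) these are the groups $H_j^v(X)$ of \cite{v3}.

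\section{Metric properties of definable sets}\label{sec metric}

\subsection{Regular directions and subcubes.}
We rely on two known theorems. The first is due to Valette \cite{v1}; see \cite{v3} and \cite[Theorem 2.2]{v4}. The second is the preparation theorem of van den Dries and Speissegger \cite{ds}. It passes from $\R$ to $R$ by treating parameters as extra variables.

\begin{thm}\label{thm reg}
Let $\Sigma\subset R^n$ have dimension less than $n$. There is a definable bi-Lipschitz homeomorphism of $R^n$ which sends $\Sigma$ into the union of the graphs of finitely many definable Lipschitz functions $\xi_1\le\dots\le\xi_q$ on $R^{n-1}$.
\end{thm}

\begin{thm}\label{thm prep}
Assume that the structure is polynomially bounded, and let $g:R^n\to[0,\infty)$ be definable. There is a finite definable partition of $R^n$ on each piece of which
$$g(x)\sim u(x')\,|x_n-\theta(x')|^\alpha\qquad\mbox{for } x_n\ne\theta(x'),$$
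where $u$ and $\theta$ are definable and $\alpha$ is a real exponent of the structure.
\end{thm}

\begin{lem}\label{lem whitney}
Under the same assumptions, there is a closed set $\Sigma$ of dimension less than $n$ such that $g(x)\sim g(y)$ whenever $|x-y|\le d(x,\Sigma)/2$.
\end{lem}
\begin{proof}
Apply Theorem \ref{thm prep} with each variable in the role of $x_n$. Let $\Sigma$ be the closure of the union of the boundaries of all the pieces and the graphs of all the functions $\theta$. Suppose that $y$ differs from $x$ in one coordinate only. Then the two points lie in the same piece, and their distances to the graph of $\theta$ along this coordinate are equivalent. Hence $g(x)\sim g(y)$. In general, $x$ is joined to $y$ by a bounded number of such moves.
\end{proof}

A {\bf subcube} of $(0,1)^j$ is a cube of side $1/N$, $N\in\N$, contained in it. After restricting a map to a subcube, we always rescale the domain to $(0,1)^j$.

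\begin{lem}\label{lem cube}
\begin{enumerate}
\item In any finite definable partition of $(0,1)^j$, some piece contains a subcube.
\item If the image of $\phi:(0,1)^j\to R^n$ is covered by finitely many balls of radius $\lesssim r$, then $\phi$ is $C^1$ with $|d\phi|\lesssim r$ on some subcube.
\item In a polynomially bounded structure, every definable function $g:(0,1)^j\to[0,\infty)$ is equivalent to a constant on some subcube.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Theorem \ref{thm reg} to the union of the boundaries of the pieces. The image of the cube contains a ball of radius $\gtrsim1$. The complement in this ball of finitely many Lipschitz graphs again contains a ball of radius $\gtrsim1$.

(2) By (1), we may assume that the image lies in one ball, that $\phi$ is $C^2$, and that all the $\partial_k\phi_i$ and $\partial_k^2\phi_i$ have constant sign. The mean value theorem then gives the bound on the middle third of the cube.

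(3) This follows from (1) and Lemma \ref{lem whitney}.
\end{proof}

\subsection{Thin sets.}
In this subsection the structure is arbitrary, $j\ge1$ and $\lambda>0$.

\begin{lem}\label{lem width}
Let $\dim A\le j$. Then $\wid_j(A)\lesssim\lambda$ if and only if $A\subset U_{N\lambda}(A')$ for some $N\in\N$ and some set $A'$ of dimension less than $j$.
\end{lem}
\begin{proof}
Let $\pi$ be a projection onto a $j$-plane. By Lemma \ref{lem cube} (1), a ball of radius $r$ in this plane contains a point at distance $\gtrsim r$ from $\pi(A')$. So the condition is sufficient.

Conversely, partition $A$ into sets of dimension less than $j$ and graphs of $C^1$ maps, with differential $\lesssim1$, over open subsets $D$ of coordinate $j$-planes. Each point of $D$ is at distance $\lesssim\lambda$ from the complement of $D$. Lifting a shortest segment shows that each point of the graph is at distance $\lesssim\lambda$ from the frontier of the graph. Take for $A'$ the union of these frontiers and of the lower dimensional pieces.
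\end{proof}

\begin{lem}\label{lem collapse}
For every $A'\subset R^n$ there is a continuous definable map $g:R^n\to R^n$ with $|g(x)-x|\lesssim\lambda$ and $\dim g(U_\lambda(A'))\le\dim A'$.
\end{lem}
\begin{proof}
We argue by induction on $n$. If $\dim A'=n$, take the identity. Otherwise we may assume, by Theorem \ref{thm reg}, that $A'$ lies in the graphs of Lipschitz functions $\xi_k$. Let $g'$ be the map given by induction for the projection of $A'$ to $R^{n-1}$. For $y'\in R^{n-1}$, let $I(y')$ be the union of the intervals $[\xi_k(y')-M\lambda,\xi_k(y')+M\lambda]$. If $M\in\N$ is large enough, then $x_n\in I(g'(x'))$ for every $x\in U_\lambda(A')$. Set
$$g(x)=\Big(g'(x'),\ x_n-\operatorname{length}\big(I(g'(x'))\cap(-\infty,x_n]\big)\Big).$$
This map collapses each of the intervals. So $g(U_\lambda(A'))$ is finite-to-one over its projection, which has dimension at most $\dim A'$.
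\end{proof}

\subsection{Properties of the sizes.}
Assume for the moment that the structure is polynomially bounded. A {\bf plaque of shape $b$} is a definable $C^1$ map $\phi:(0,1)^j\to R^n$ such that, for each $k$, the $k$-th largest singular value of $d\phi$ is everywhere $\gtrsim$ the $k$-th largest entry of $b$. Passing to a subcube preserves the shape. We shall use two other operations.

\smallskip
\noindent\emph{Restriction.} Restrict a plaque of shape $b$ to the graph of a $C^1$ function, with gradient $\lesssim1$, over a $(j-1)$-dimensional subcube. By interlacing of singular values, we get a plaque whose shape is $b$ with its largest entry removed. Such graphs arise from any $C^1$ function on the cube for which one fixed partial derivative is nonzero and dominates the others: its level sets are graphs of this kind near every point of the middle third.

\smallskip
\noindent\emph{Stacking.} Let $A$ be covered by finitely many balls of radius $\lesssim r$, and let $f$ be $1$-Lipschitz. Suppose that $A\cap f^{-1}(t)$ contains a plaque $\phi_t$ of shape $b$ for each $t\in[t_0,t_0+r]$. Then $A$ contains a plaque of shape $(r,b)$. Indeed, choose the $\phi_t$ definably and put $\phi(u,y)=\phi_{t_0+ru}(y)$. On a subcube we have $|d\phi|\lesssim r$. Since $f\circ\phi=t_0+ru$, every vector $(\dot u,\dot y)$ satisfies $|d\phi(\dot u,\dot y)|\ge r|\dot u|$. The two inequalities together give
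$$|d\phi(\dot u,\dot y)|\gtrsim r|\dot u|+|d\phi(0,\dot y)|,$$
which is the required bound.

\begin{lem}\label{lem plaque}
For $\lambda>0$, we have $s_{\rho,\psi}(A)\lesssim\lambda$ if and only if $a\psi(b)\lesssim\lambda$ whenever $A\cap\{\rho\ge a\}$ contains a plaque of shape $b$.
\end{lem}
\begin{proof}
By stacking and induction, a set containing a $b$-box contains a plaque of shape $b$. It remains to prove that a set containing a plaque $\phi$ of shape $b$, with $b_1\ge\dots\ge b_j$, contains a $(b/N)$-box for some $N\in\N$. We use induction on $j$.

By Lemma \ref{lem cube}, after passing to a subcube and increasing $b$, we may assume that the singular values of $d\phi$ are equivalent to the $b_k$. We may also assume that one fixed entry of $d\phi$, say $\partial_1\phi_i$, dominates all the others in absolute value. Then $|\partial_1\phi_i|\sim b_1$. Let $\gamma(u)=\phi(u,\frac12,\dots,\frac12)$ for $u\in[\frac13,\frac23]$. The coordinate $\gamma_i$ ranges over an interval of length $r\sim b_1$. The curve $\gamma$ stays within distance $r$, in the sup norm, of the endpoint $p$ at which $\gamma_i$ is smallest.

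Restrict $\phi$ to the level set of $\phi_i$ through $(u,\frac12,\dots,\frac12)$. This gives a plaque of shape $(b_2,\dots,b_j)$ in $\{x_i=\gamma_i(u)\}$. As $|d\phi|\lesssim r$, we can take it within distance $r$ of $\gamma(u)$. The induction hypothesis, applied to these plaques, yields the box.
\end{proof}

From now on $s$ denotes either $\wid_j$, in any structure, or $s_{\rho,\psi}$ for a $j$-gauge $\psi$, in a polynomially bounded structure. We speak of cases (I) and (II) accordingly. We put $s^+=\wid_{j+1}$ in case (I) and $s^+=s_{\rho,\psi^+}$ in case (II). For a size system we thus have $s_{j+1}\lesssim s_j^+$.

\begin{prop}\label{prop size}
Let $\lambda>0$, and consider sets of dimension at most $j$.
\begin{enumerate}
\item[(a)] If $\dim A<j$ then $s(A)=0$. If $s(A),s(A')\lesssim\lambda$ then $s(A\cup A')\lesssim\lambda$.
\item[(b)] If $(A_t)_{t\in R}$ is a definable family with $s(A_t)\lesssim\lambda$, then $s^+(\bigcup_tA_t)\lesssim\lambda$.
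\end{enumerate}
In case (II) we have moreover:
\begin{enumerate}
\item[(c)] If $h$ is Lipschitz on $A$ and $\rho\circ h\lesssim\rho$, then $s(h(A))\lesssim s(A)$.
\item[(d)] If $j\geq 1$ and $A$ is covered by finitely many balls of radius $\lesssim r$, then $s_\psi(A)\lesssim s_{(\psi_r)^+}(A)$.
\end{enumerate}
Finally, still in case (II), let $j\ge1$, let $f$ be the distance to a finite set, and put $A_t=A\cap f^{-1}(t)$.
\begin{enumerate}
\item[(e)] If $\dim A_t<j$ and $s_{\psi_t}(A_t)\lesssim\lambda$ for all $t>0$, then $s(A)\lesssim\lambda$.
\item[(f)] If $s(A)\lesssim\lambda$, there is $N\in\N$ such that every interval $[r,2r]$, $r>0$, contains infinitely many $t$ with $s_{\psi_t}(A_t)\le N\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
In case (I), assertions (a) and (b) follow from Lemma \ref{lem width}; for (b), take the union of the sets $A'_t$. In case (II) we use Lemma \ref{lem plaque}.

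(a) A set containing a box with $j$ sides has dimension at least $j$. A plaque in $A\cup A'$ lies in one of the two sets after passing to a subcube.

(b) Given a plaque $\phi$ in the union, choose $t(y)$ definably with $\phi(y)\in A_{t(y)}$. On a subcube, either $t$ is constant or one of its partial derivatives is nonzero and dominates the others. In both cases, restriction gives a plaque in a single $A_t$, whose shape is that of $\phi$ without its largest entry.

(c) On a subcube, a plaque $\phi$ in $h(A)$ can be written $h\circ\tilde\phi$, where $\tilde\phi$ is $C^1$ with values in $A$. Then $\tilde\phi$ has the same shape, and $\rho\circ\tilde\phi\gtrsim\rho\circ\phi$.

(d) By Lemma \ref{lem cube} (2), the largest entry of the shape of a plaque in $A$ is $\lesssim r$.

(e) By Lemma \ref{lem cube} (3), we may assume that a given plaque satisfies $f\circ\phi\sim r$ for some $r>0$. For $t\sim r$ we have $\psi_t\sim\psi_r$, so (b) and (d) apply.

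(f) Otherwise, saturation gives $r>0$ and $\mu>\N\lambda$ such that $s_{\psi_t}(A_t)>\mu$ for all but finitely many $t\in[r,2r]$. For these $t$, choose definably $a(t)$ and $b(t)$ such that $a(t)\psi(t,b(t))>\mu$ and $A_t\cap\{\rho\ge a(t)\}$ contains a $b(t)$-box. On a subinterval of length $\sim r$, these functions are equivalent to constants $a$ and $b$. Stacking gives a plaque of shape $(r,b)$ in $A$ on which $\rho\gtrsim a$. Hence $\mu\lesssim a\psi(r,b)\lesssim\lambda$, a contradiction.
\end{proof}

\subsection{Lipschitz homotopies away from a finite set.}

\begin{prop}\label{prop local}
Assume that the structure is polynomially bounded. Let $\G$ be a finite set of definable functions $R^n\to[0,\infty)$. There are a nonempty finite set $P\subset R^n$ and $N\in\N$ with the following property.

Let $B$ be a closed ball of radius $r>0$ whose center is at distance at least $Nr$ from $P$. Then there is a definable function $\ell$ on $R^n$ and, for each $c$ in some open interval, a definable Lipschitz map $h:B\times[0,r]\to R^n$ such that
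$$h_0(x)=x,\qquad \ell(h_r(x))=c,\qquad g(h_t(x))\sim g(x)\quad(g\in\G).$$
\end{prop}
\begin{proof}
We argue by induction on $n$. For $n=0$ take $P=\{0\}$; there is no ball to consider. Let $n\ge1$. The statement is invariant under bi-Lipschitz homeomorphisms of $R^n$. By Lemma \ref{lem whitney} and Theorem \ref{thm reg}, we may therefore assume that
\begin{equation}\label{eq slow}
g(x)\sim g(y)\quad\mbox{for } g\in\G,\ |x-y|\le d(x,\Gamma)/2,
\end{equation}
where $\Gamma$ is the union of the graphs of Lipschitz functions $\xi_1\le\dots\le\xi_q$, $q\ge1$. Put $\delta_k=\xi_{k+1}-\xi_k$ and $\delta_q=\infty$.

We first describe each $g\in\G$ by finitely many functions of $x'$. For $0<y\le\delta_k(x')/2$, let $F(x',y)=g(x',\xi_k(x')+y)$. The point $(x',\xi_k(x')+y)$ is at distance $\sim y$ from $\Gamma$, so (\ref{eq slow}) gives
\begin{equation}\label{eq doubling}
F(x',y)\sim F(x',\tilde y)\quad\mbox{when } y\sim\tilde y.
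\end{equation}
Apply Theorem \ref{thm prep} to $F$. Where $y\le|\theta|/2$ we have $|y-\theta|\sim|\theta|$, and where $y\ge2|\theta|$ we have $|y-\theta|\sim y$. In between, $F$ is equivalent to a function of $x'$ by (\ref{eq doubling}). So $\{\delta_k>0\}$ is partitioned into cells, over each of which there are functions $0=\eta_0<\dots<\eta_l=\delta_k/2$ and $u_i$, and exponents $\alpha_i$, such that
$$F(x',y)\sim u_i(x')\,y^{\alpha_i}\quad\mbox{for }\eta_i(x')<y<\eta_{i+1}(x').$$
By (\ref{eq doubling}), this also holds at the positive finite endpoints. We treat the half band below each graph in the same way.

Let $\G'$ consist, for all $g$ and $k$, of the indicator functions of these cells, the $u_i$ and the finite $\eta_i$ (extended by zero), the finite $\delta_k$, and the functions $g(x',\xi_k(x'))$. We claim that
\begin{equation}\label{eq profile}
F(x',y)\sim F(\tilde x',\tilde y)\quad\mbox{if } y\sim\tilde y\mbox{ and } u(x')\sim u(\tilde x')\mbox{ for all }u\in\G'.
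\end{equation}
Indeed, $x'$ and $\tilde x'$ lie in the same cell. If $y\in[\eta_i(x'),\eta_{i+1}(x')]$, then $\tilde y$ is equivalent to a point of $[\eta_i(\tilde x'),\eta_{i+1}(\tilde x')]$, and (\ref{eq doubling}) proves the claim.

Let $P'$ and $N'$ be given by induction for $\G'$, and let $P$ be the set of points of $\Gamma$ lying over $P'$. Let $p$ be the center of $B$. If $d(p,\Gamma)\ge10r$, take $\ell=x_n$, $|c-p_n|<r$, and
$$h_t(x)=\big(x',\,x_n+(t/r)(c-x_n)\big).$$
The conclusion then follows from (\ref{eq slow}).

Suppose that $d(p,\Gamma)<10r$. The $\xi_k$ are Lipschitz, so $d(p',P')\ge N'r$ provided $N$ is large enough. The induction hypothesis gives $\ell'$ and $h'$ on the projection of $B$. Put $\ell(x)=\ell'(x')$ and, for $0\le\nu\le1$,
$$h_t\big(x',\xi_k(x')+\nu\delta_k(x')\big)=\big(h'_t(x'),\ \xi_k(h'_t(x'))+\nu\delta_k(h'_t(x'))\big).$$
On the two unbounded bands, we keep the vertical distance to the graph unchanged. Since $\delta_k\circ h'_t\sim\delta_k$, the map $h$ is well defined and continuous. By (\ref{eq profile}) and the choice of $\G'$, we have $g\circ h_t\sim g$.

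On a bounded band, the last component of $h$ is $\xi_k\circ h'+y\tau$, where
$$0\le y=x_n-\xi_k(x')\le\delta_k(x'),\qquad \tau=\delta_k(h'_t(x'))/\delta_k(x')\sim1.$$
As $|d\tau|\lesssim1/\delta_k(x')$, we get $|dh|\lesssim1$ off a set of lower dimension. The domain of $h$ is convex, so $h$ is Lipschitz.
\end{proof}

\section{The homology groups are finitely generated}\label{sec main}

\subsection{Sliding a definable family of chains.}
Fix $X$, $j$ and $s$ as above. Given $\lambda>0$, a set of dimension at most $j$ is {\bf small} if its size is $\lesssim\lambda$. A $j$-chain is small if its support is. We write $z\equiv z'$ if $z-z'=\partial e$ for some chain $e$ of $X$ with $s^+(|e|)\lesssim\lambda$.

\begin{lem}\label{lem slide}
Let $E\subset X$ be compact of dimension less than $j$. Let $\A$ be a definable family of compact subsets of $X$ of dimension at most $j$, and let $\ep>0$. There are $A_1,\dots,A_m\in\A\cup\{\emptyset\}$, depending definably on these data, with the following property. If $\lambda\ge\ep$ and $A\in\A$ satisfies $s(A)\le\lambda$, then there is $i$ such that $s(A_i)\le2\lambda$ and every $j$-chain of $A$ with boundary in $E$ is $\equiv$ a chain of $A_i$.

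One can take $\ep=0$ if $X$ is compact and, in case (II), $\rho$ has a positive lower bound on $X$.
\end{lem}
\begin{proof}
Discard the members of infinite size. Parametrize $\A$ so that the first coordinate of the parameter of $A$ is $\sigma(A)=\max(s(A),\ep)$. Decompose the parameter set into cells over which the pair $(A,A\cap E)$ is trivial. In each cell, choose a member $A_i$ at which $\sigma$ is at most twice its infimum over the cell.

Two points of a cell are joined by a path in it along which the first coordinate is monotone. So $A$ is joined to some $A_i$ through members of size at most $2\lambda$. Trivializing along this path, we sweep a chain $z$ of $A$ to a chain $z'$ of $A_i$. The sweep of $\partial z$ is a $j$-chain of $E$, hence zero. Thus $z\equiv z'$ by Proposition \ref{prop size} (b).

If $\ep=0$, we must also treat the cells on which $\sigma$ is positive with infimum $0$. This requires $j\ge1$. In such a cell, $A$ is joined to a curve of members $A_t$, of size at most $\lambda$, with $s(A_t)\to0$ as $t\to0$. Then $\wid_j(A_t)\to0$. Indeed, a set of width greater than $\mu$ contains a plaque of shape $(\mu,\dots,\mu)$, so that in case (II) its size is $\gtrsim\psi(\mu,\dots,\mu)\inf_X\rho$.

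By Lemma \ref{lem width}, the Hausdorff limit of $A_t$ lies in the limit of a definable family of sets of dimension less than $j$. It therefore has dimension less than $j$ as well. The closure of the sweep of $z$ is a chain of the compact set $X$, and its boundary is $\pm z$. So $z\equiv0$, and we take $A_i=\emptyset$.
\end{proof}

\subsection{Reduction to bounded complexity.}

\begin{prop}\label{prop key}
Let $E\subset X$ be compact sets with $\dim E<j$. For every $\lambda>0$, every small $j$-chain $z$ of $X$ with boundary in $E$ is $\equiv$ a small chain whose support has bounded complexity in terms of $X$, $E$ and $s$.
\end{prop}

The point is that the definable family containing the new support does not depend on $z$, $\lambda$ or $G$. Below, bounded complexity always has this meaning, and a chain has bounded complexity if its support does. It is enough that the chain and its boundary be carried by sets of bounded complexity of dimensions at most $j$ and $j-1$, since the chain is then simplicial for a triangulation of these sets.

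\begin{proof}[Proof in case (I)]
We may assume $j\ge1$. By Lemmas \ref{lem width} and \ref{lem collapse}, there are $\mu\sim\lambda$ and a continuous map $g$ with $|g(x)-x|\le\mu$ such that $S=g(|z|)$ has dimension less than $j$. Put
$$\Delta=\{(x,y)\in X\times R^n:|x-y|\le\mu\},\qquad \Delta'=\Delta\cap(E\times R^n).$$
Let $\Delta_C$ and $\Delta'_C$ denote the parts where $y\in C$, and write $H(C)=H_j(\Delta_C,\Delta'_C)$. The graph of $g$ lifts $z$ to a class $\zeta\in H(S)$. Triangulate $U_\mu(X)$ so that $(\Delta,\Delta')$ is trivial over each open simplex. The skeleta $K^m$ have bounded complexity.

Suppose that $S\subset K^m$ with $m\ge j$. In each open $m$-simplex $\sigma$, choose a point outside $S$, and push $S\cap\sigma$ radially away from this point to $\partial\sigma$. Let $C$ be the closure of the union of $S$ and of the traces of these homotopies. Then $\dim C\le j$, and $S_1=C\cap K^{m-1}$ has dimension less than $j$. Consider the exact sequence
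$$H(S_1)\to H(C)\to H_j^{BM}\big((\Delta\setminus\Delta')_{C\setminus S_1}\big),$$
where the last term is Borel--Moore homology. Over $\sigma$, the set $\Delta\setminus\Delta'$ is a product $\sigma\times F$. The inclusion of $(S\cap\sigma)\times F$ in $(C\cap\sigma)\times F$ extends to a proper map on $(S\cap\sigma)\times F\times[0,1)$, and this space has trivial Borel--Moore homology. So $\zeta$ vanishes in the last term, and its image in $H(C)$ comes from $H(S_1)$.

Repeating this step, we find a compact set $C^*\supset S\cup K^{j-1}$ of dimension at most $j$ such that the image of $\zeta$ in $H(C^*)$ comes from $H(K^{j-1})$. Now project to $X$. Modulo $E$, the chain $z$ is homologous in $X\cap U_\mu(C^*)$ to a chain $z'$ of $V=X\cap U_\mu(K^{j-1})$. We may take $z'$ in the $j$-skeleton of a triangulation of $(V,V\cap E)$, which has bounded complexity. As $\dim E<j$, the difference $z-z'$ is a boundary in $X\cap U_\mu(C^*)$. By Lemma \ref{lem width}, $z'$ is small and $z\equiv z'$.
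\end{proof}

\begin{proof}[Proof in case (II)]
We argue by induction on $d=\dim X$, for all degrees and all gauges. For $j=0$, apply Lemma \ref{lem slide} to the family of the points of $X$, with $\ep=\lambda$. We may therefore assume $j\ge1$ and $d\ge1$.

Let $\G$ consist of the indicator functions of $X$, $E$ and $\{\rho=\infty\}$, together with the function equal to $\rho$ where $\rho$ is finite and to $0$ elsewhere. Apply Proposition \ref{prop local} to $\G$. The resulting homotopies preserve $X$ and $E$, and satisfy $\rho\circ h_t\sim\rho$. For all but finitely many $c$ we have $\dim X\cap\{\ell=c\}<d$, so we can require $\dim h_r(X\cap B)<d$. These are first order properties. By saturation, $N$ is bounded, and $P$ and $h$ have bounded complexity.

Let $f$ be the distance to a finite set. The slices of a $j$-chain $c$ are defined, for all but finitely many $t$, by
$$\partial(c|_{f\le t})=(\partial c)|_{f\le t}+c_t.$$
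The chain $c_t$ is carried by $|c|\cap f^{-1}(t)$, and its boundary by $|\partial c|\cap f^{-1}(t)$. We apply the induction hypothesis to slices with the gauge $\psi_t$. The homologies that it provides lie in $f^{-1}(t)$ and have $s_{(\psi_t)^+}\lesssim\lambda$. \emph{They are therefore small $j$-chains}, by Proposition \ref{prop size} (d).

Call a small $j$-chain {\bf $r$-tame} if its boundary is carried by $E\cup E'$, where $E'$ is a compact set of bounded complexity with $\dim E'<j$ and $s_{\psi_r}(E')\lesssim\lambda$.

\medskip
\noindent\emph{Step 1. Let $B$ be a ball of radius $r$ as in Proposition \ref{prop local}. Every $r$-tame chain $c$ of $X\cap B$ is $\equiv$ a small chain of bounded complexity.}

By Proposition \ref{prop size} (b) and (c), the homotopy $h$ gives $c\equiv h_{r*}c+c'$, where $c'$ is, up to sign, the sweep of $\partial c$. Since $h$ preserves $E$ and $\dim E<j$, the chain $c'$ is carried by $h((E'\cap B)\times[0,r])$. This set has bounded complexity. It lies in a ball of radius $\lesssim r$, so it is small by Proposition \ref{prop size} (b), (c) and (d).

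The chain $h_{r*}c$ is small, and lies in the set $h_r(X\cap B)$ of dimension less than $d$. Its boundary lies in $h_r((E\cup E')\cap B)$. The induction hypothesis applies to it, which proves the step.

\medskip
\noindent\emph{Step 2. Let $\alpha>0$. Every $\alpha$-tame chain $c$ of $X'=\{x\in X:\alpha\le d(x,P)\le3\alpha\}$ is $\equiv$ a small chain of bounded complexity.}

Cover $X'$ by a bounded number of open balls of radius $r=\alpha/(2N)$ centered in $X'$. Let $p$ be the center of the first ball, and slice $c$ by $f(x)=|x-p|$. By Proposition \ref{prop size} (f), there is $t\in[r,2r]$ with $s_{\psi_t}(|c_t|)\lesssim\lambda$. We can choose it so that the sphere $f^{-1}(t)$ meets $X'$ in dimension less than $d$, and $E\cup E'$ in dimension less than $j-1$.

By induction, $c_t-c'_t=\partial e$ in $X'\cap f^{-1}(t)$, where $e$ is small, $c'_t$ has bounded complexity, and $s_{\psi_t}(|c'_t|)\lesssim\lambda$. Write
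$$c=(c|_{f\le t}-e)+(c|_{f\ge t}+e).$$
Both terms are $r$-tame, because $t\sim r\sim\alpha$. Step 1 applies to the first term, in the ball of center $p$ and radius $2r$. The second term lies in $X'\cap\{f\ge t\}$, a compact set of bounded complexity covered by the remaining balls. We repeat the argument in this set, and finish after a bounded number of steps.

\medskip
\noindent\emph{Step 3. We cut $z$ into tame chains and a chain carried by a set of bounded complexity.}

From now on $f=d(\cdot,P)$ and $A=|z|$, and a subscript $t$ denotes intersection with $f^{-1}(t)$. For all but finitely many $t>0$, we have $\dim X_t<d$ and $\dim E_t<j-1$. For these $t$, apply the induction hypothesis to $(X_t,E_t,s_{\psi_t})$, and then Lemma \ref{lem slide} with $\ep=\lambda$. Let $Y_t(\mu)$ be the union of those of the resulting sets $A_i$ whose size is at most $\mu$. These sets form a definable family which does not depend on $z$. They have dimension less than $j$, and $s_{\psi_t}(Y_t(\mu))\lesssim\mu$.

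Let $N_1$ be the constant of Proposition \ref{prop size} (f) for $A$. Let $T$ consist of the $t>0$ with $s_{\psi_t}(A_t)>N_1\lambda$, together with the finitely many exceptional values. For $t\notin T$, there are $\mu\sim\lambda$ and a small compact set $B_t\subset X_t$ in which $z_t$ is homologous to a chain of $Y_t(\mu)$. By Hardt's theorem, this is a definable condition on $t$, $\mu$ and the parameters of $B_t$. By saturation, we can thus take $\mu$ independent of $t$ and $B_t$ definable in $t$. Put $Y_t=Y_t(\mu)$, and let $W$ be the closure of $\bigcup_tY_t$. The set $W$ has bounded complexity, and it is small by Proposition \ref{prop size} (a) and (e).

Add finitely many points to $T$, so that it is closed in $(0,\infty)$ and $(A_t,E_t,B_t,Y_t)$ is trivial over each interval of $(0,\infty)\setminus T$. The set $T$ is bounded and contains no interval $[t,2t]$. It is therefore covered by the interiors of finitely many disjoint intervals $I=[\alpha,\beta]$ with $0<\alpha<\beta\le3\alpha$. Their number depends on $z$.

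Let $J$ be one of the closed intervals complementary to these in $[0,\infty)$. In the trivialization over $J$, the restriction of $z$ is the sweep of a slice. Write $z_t-z'_t=\partial e_t$, where $e_t$ is a chain of $B_t$, $z'_t$ is a chain of $Y_t$, and both are constant in the trivialization. On the unbounded interval, all these chains can be taken to be zero. On the interval containing $0$, the trivialization extends continuously to $t=0$ with values in $P$, and $e_0=0$ because $j\ge1$.

The sweep of the $e_t$ over $J$ has $s^+\lesssim\lambda$, by Proposition \ref{prop size} (a) and (b). Adding the boundaries of these sweeps to $z$, we obtain
\begin{equation}\label{eq split}
z\equiv w+\sum_Ic_I,\qquad c_I=z|_{f^{-1}(I)}-e_\beta+e_\alpha .
\end{equation}
Here $w$, the sweep of the $z'_t$, is a chain of $W$. Each $c_I$ is small, and
$$\partial c_I=(\partial z)|_{f^{-1}(I)}+z'_\beta-z'_\alpha .$$
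So $c_I$ is $\alpha$-tame, with $E'=Y_\alpha\cup Y_\beta$. By Step 2, $c_I\equiv c'_I$ for some small chain $c'_I$ of bounded complexity.

\medskip
\noindent\emph{Step 4. We remove the dependence on the number of intervals.}

Up to a finite set, $(0,\infty)$ is the union of a bounded number of open intervals over which the pair $(Y_t,E_t)$ is trivial. We may assume that the endpoints of the intervals $I$ avoid this finite set. Choose a point $t_i$ in each interval of triviality, and put $E^*=E\cup\bigcup_iY_{t_i}$. This set has bounded complexity and dimension less than $j$.

The chains $z'_\alpha$ and $z'_\beta$ have their boundaries in $E$. Sweep each of them to the level $t_i$ of the interval containing its own level. This gives a chain $w_I$ of $W$ such that $\partial(c'_I+w_I)$ is carried by $E^*$. By (\ref{eq split}),
$$z\equiv\Big(w-\sum_Iw_I\Big)+\sum_I(c'_I+w_I).$$
Every term on the right has its boundary in $E^*$; for the first one, this follows by subtraction. Every term is also carried by a small set, $W$ or $W\cup|c'_I|$, taken from a fixed definable family.

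Apply Lemma \ref{lem slide} to this family, with $E^*$ and $\ep=\lambda$. All the terms slide into the union of those $A_i$ which are small. This union is small and has bounded complexity, which completes the proof.
\end{proof}

\subsection{The main result.}
The field $R$ is now arbitrary.

\begin{thm}\label{thm main}
Let $X$ be a locally closed definable set of dimension $d$, let $s$ be a size system, and let $\ep>0$. There are compact definable subsets
$$\emptyset=Y_{-1}\subset Y_0\subset\dots\subset Y_d=Y_{d+1}\subset X,\qquad\dim Y_j\le j,$$
and a triangulation of $Y_d$ compatible with them, with the following property. For a velocity $v$, let $X_j^v$ be the union of $Y_{j-1}$ and of the closed $j$-simplices $\sigma$ of $Y_j$ with $s_j(\sigma)\in v$. Then, for every velocity $v$ containing $\ep$, every coefficient group and every $j\le d$, the inclusions induce an isomorphism
$$H_j^v(X;s)\simeq\im\big(H_j(X_j^v)\to H_j(X_{j+1}^v)\big).$$
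The $Y_j$ and the triangulation have bounded complexity in terms of $X$ and $s$, independently of $\ep$.

If $X$ is compact and, in case (II), the weights have positive lower bounds on $X$, then one can take $\ep=0$. A single complex then serves for all velocities.
\end{thm}
\begin{proof}
Suppose that $Y_{j-1}$ has been constructed, and put $E=Y_{j-1}$. Every compact subset of $X$ lies in a member of the definable family of compact sets
$$\{x\in X:|x|\le t,\ d(x,cl(X)\setminus X)\ge1/t\},\qquad t>0.$$
Apply Proposition \ref{prop key} to this family and to $s_j$, in a saturated elementary extension of $R$. It provides a definable family of supports, of which we keep the compact subsets of $X$ of dimension at most $j$. Lemma \ref{lem slide} then gives sets $A_1,\dots,A_m$, which can be chosen over $R$. Put $Y_j=Y_{j-1}\cup A_1\cup\dots\cup A_m$. We obtain:

\smallskip
$(*)$ \emph{If $\lambda>0$ and $\lambda\ge\ep$, every $j$-chain $z$ of $X$ with boundary in $Y_{j-1}$ and $s_j(|z|)\le\lambda$ can be written $z'+\partial e$, where $z'$ is a chain of $Y_j$, $s_j(|z'|)\lesssim\lambda$ and $s_{j+1}(|e|)\lesssim\lambda$.}
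\smallskip

This holds over $R$ as well as over the extension. Indeed, for a given $z$, once the constants and the formulas defining the supports of $z'$ and $e$ are fixed, their existence is a first order statement by Hardt's theorem. The estimates of section \ref{sec metric} descend to $R$ in the same way.

Triangulate $Y_d$ compatibly with the $Y_j$. A chain $z'$ as in $(*)$ is simplicial, so it lies in $X_j^v$ when $\lambda\in v$. Conversely, every $j$-cycle of $X_j^v$ is admissible. We thus have a map $H_j(X_j^v)\to H_j^v(X;s)$, and it is onto by $(*)$.

Suppose that a $j$-cycle of $X_j^v$ bounds an admissible chain. The cycle lies in $Y_j$, so $(*)$ in degree $j+1$ shows that it bounds a chain of $X_{j+1}^v$. (For $j=d$ the cycle is zero.) Conversely, a cycle of $X_j^v$ which bounds in $X_{j+1}^v$ bounds a simplicial chain, and this chain is admissible. So the kernel of our map is the kernel of $H_j(X_j^v)\to H_j(X_{j+1}^v)$.
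\end{proof}

\begin{cor}\label{cor finite}
\begin{enumerate}
\item For every velocity, $H_j^v(X;s)$ is a subquotient of $G^M$. The integer $M$ does not depend on $v$ or $G$, and it is bounded when $(X,s)$ ranges over a definable family. In particular, the groups are finitely generated if $G$ is, and finite dimensional if $G$ is a field.
\item There are $\lambda_1,\dots,\lambda_m\in R$ such that $H_*^v(X;s)\to H_*^{v'}(X;s)$ is an isomorphism whenever the velocities $v\subset v'$ contain $\ep$ and contain the same $\lambda_i$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply the theorem with a positive $\ep\in v$, and let $M$ bound the number of simplices. For (2), take the finite sizes of the simplices.
\end{proof}

\section{Metric homology and local invariants}\label{sec appl}

\subsection{The groups of Birbrair and Brasselet.}
Let $R=\R$, with a polynomially bounded structure. For a bounded set $A$ of dimension at most $j$ and a nonempty set $Z$, the {\bf volume growth number} is
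$$\mu_j(A,Z)=\lim_{t\to0}\frac{\log\mathcal H^j(A\cap U_t(Z))}{\log t}.$$
It is $\infty$ if this volume vanishes for small $t$. The existence of the limit will be seen below.

Let $X$ be compact, let $Z_1,\dots,Z_m\subset X$ be nonempty definable sets, and let $\nu_1,\dots,\nu_m$ be positive rational numbers. A $j$-chain $z$ is {\bf $\nu$-admissible} if
$$\mu_j(|z|,Z_i)\ge\nu_i\quad\mbox{and}\quad\mu_{j-1}(|\partial z|,Z_i)\ge\nu_i\qquad\mbox{for all } i.$$
We denote by $MH_j^\nu(X)$ the homology of the complex of $\nu$-admissible chains. For the metric homology of \cite{bb1}, the $Z_i$ are the strata and the $\nu_i$ are the values of a volume-perversity. For the local groups of an isolated singularity \cite{bb2,bf}, $X$ is a small closed neighborhood of the point and $Z_1$ is the point. We need no regularity assumption on the $Z_i$.

After a homothety, we may assume that $X$ has diameter at most $1$. Let $\beta(A)$ be the size of $A$ for the weight $1$ and the volume gauge $\psi^j$.

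\begin{lem}\label{lem vol}
Let $A$ range over a definable family of subsets of $X$ of dimension at most $j$, and put $V=\mathcal H^j(A)$. If $V=0$ then $\beta(A)=0$. Otherwise, with a uniform constant,
$$\frac{V}{(1+|\log V|)^j}\lesssim\beta(A)\le V.$$
\end{lem}
\begin{proof}
By the coarea formula and induction, a set containing a $b$-box has volume at least $b_1\cdots b_j$. This gives $\beta(A)\le V$.

Put $L=1+|\log V|$. We claim that a set $D\subset[0,1]^j$ of volume $V>0$, taken in a definable family, contains the image of a map of bounded complexity
$$y\in(0,1)^j\longmapsto\big(\theta_k(y_1,\dots,y_{k-1})+b_ky_k\big)_{1\le k\le j},\qquad b_1\cdots b_j\gtrsim V/L^j.$$
Consider the fibers of $D$ in the direction of the last coordinate. Those of length less than $V/2$ contribute at most $V/2$ to the volume. Sort the others into $\lesssim L$ dyadic ranges. For some $\tau$, the fibers of length in $[\tau,2\tau)$ lie over a set $D'$ of volume $\gtrsim V/(L\tau)$. Each of them has boundedly many components, and so contains an interval of length $b_j\sim\tau$. The claim follows by induction, applied to $D'$.

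By the area formula and uniform finiteness, some coordinate projection $D$ of $A$ has volume $\sim V$. Lift the above map to $A$ by definable choice. On a subcube, the lift has Jacobian $\gtrsim b_1\cdots b_j$. By Lemma \ref{lem cube}, we may assume that its singular values are equivalent to constants and are $\lesssim1$. Lemma \ref{lem plaque} then gives $\beta(A)\gtrsim b_1\cdots b_j$. This last inequality concerns a definable family, so it holds with a uniform constant in a saturated extension, and hence over $\R$.
\end{proof}

\begin{thm}\label{thm metric}
There are finite simplicial complexes $X_0\subset X_1\subset\cdots$, definably embedded in $X$, such that for every coefficient group
$$MH_j^\nu(X)\simeq\im\big(H_j(X_j)\to H_j(X_{j+1})\big).$$
In particular, the metric homology groups with integer coefficients are finitely generated, and those with coefficients in a field are finite dimensional.
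\end{thm}
\begin{proof}
Let $A\subset X$ have dimension at most $j$. The function $t\mapsto\beta(A\cap U_t(Z_i))$ is definable. Near $0$, it therefore either vanishes or is equivalent to a power $t^\mu$ \cite{mi}. By Lemma \ref{lem vol}, $\mu_j(A,Z_i)$ is respectively $\infty$ or $\mu$. Hence
$$\mu_j(A,Z_i)\ge\nu_i\iff\sup_{t>0}\ t^{-\nu_i}\beta(A\cap U_t(Z_i))<\infty.$$
Let $s$ be the size system given by the volume gauges and the weight
$$\rho(x)=\max_i d(x,Z_i)^{-\nu_i}.$$
By definition, $s_j(A)=\sup_a a\,\beta(A\cap\{\rho\ge a\})$. The set $\{\rho\ge a\}$ is the union of the $U_{t_i}(Z_i)$ with $t_i=a^{-1/\nu_i}$. By Proposition \ref{prop size} (a), $s_j(A)$ is thus finite if and only if $\mu_j(A,Z_i)\ge\nu_i$ for all $i$. So $MH_j^\nu(X)=H_j^v(X;s)$ for the velocity $v=\R$, and Theorem \ref{thm main} applies.
\end{proof}

The same proof allows the $\nu_i$ to depend on the degree of the chain, provided that they do not increase with it. It also allows irrational $\nu_i$ when the corresponding power functions are definable. It does not cover semialgebraic chains with irrational $\nu_i$.

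\subsection{Invariants of germs.}
Let $k(0_+)$ be the field of real algebraic Puiseux series in a positive infinitesimal $T$. The link $L_X$ of a closed semialgebraic germ $(X,0)$ is the set of points of norm $T$ in the extension of $X$ to $k(0_+)$. Semialgebraically bi-Lipschitz homeomorphic germs have semialgebraically bi-Lipschitz homeomorphic links \cite{v2}.

\begin{cor}
Let $s$ be the system of widths, or any size system over $k(0_+)$ with weights equal to $1$. The groups $H_*^v(L_X;s)$ are semialgebraic bi-Lipschitz invariants of the germ. There are finitely many rational numbers $q_i$ such that these groups depend on $v$ only through the set of the $T^{q_i}$ that it contains.
\end{cor}
\begin{proof}
Invariance follows from Lemma \ref{lem width} and Proposition \ref{prop size} (c). For the second assertion, use Corollary \ref{cor finite} with $\ep=0$. Every positive element of $k(0_+)$ is equivalent to a rational power of $T$.
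\end{proof}

\section{Some examples}

\subsection{Three examples over $k(0_+)$.}
The first example shows that different size systems give different invariants. The other two concern the hypotheses of Theorem \ref{thm main}.

\begin{ex}
Let $X$ be the product of two circles of radii $T^p$ and $T^q$, with $0<p<q$. This is the Birbrair--Goldshtein torus considered in \cite{v3}. Every nonzero $2$-cycle has support $X$, and we have $\wid_2(X)\sim T^q$ and $\beta(X)\sim T^{p+q}$. So $H_2^v(X;s)$ is either $G$ or $0$. For the widths, it is $G$ exactly when $T^q\in v$. For the volume gauges, it is $G$ exactly when $T^{p+q}\in v$.
\end{ex}

\begin{ex}
The inequality $\psi^{j+1}\lesssim(\psi^j)^+$ cannot be dropped. Let $X=[0,1]$, let $v$ be the group of infinitesimals, and take weights $1$, $\psi^0=T$ and $\psi^1(b)=b$. All points are admissible, but two points are homologous only if they are infinitely close. So the group in degree $0$ is the direct sum of one copy of $G$ for each real number in $[0,1]$.
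\end{ex}

\begin{ex}
One cannot take $\ep=0$ for noncompact sets. Let $X$ be the punctured plane. For every velocity, a small enough circle around the puncture is thin and gives a nonzero class in $H_1^v(X)$. Let $Y\subset X$ be compact, at distance $\delta>0$ from the puncture. Every cycle of $Y$ with nonzero winding number has width $\gtrsim\delta$. So $Y$ carries no representative of this class when $\delta\notin v$.
\end{ex}

\end{document}
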